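\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\mmu}{{\pmb\mu}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
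\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title{Brill--Noether loci in N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g$ with a rational point over $K=k((\pi))$, where $k$ is algebraically closed of characteristic zero. We ask which of the linear series predicted by Brill--Noether theory are defined over $K$. When $C$ has potentially good reduction, we use its twisted special fibre to attach a Brill--Noether number to each component of the N\'eron model of the Jacobian. We prove the corresponding non-existence theorem for a general twisted fibre, and the existence theorem for isotrivial curves. In every genus this gives curves of gonality $g$, on which no rational line bundle has $h^0\ge2$ and $h^1\ge2$. Good reduction does not restore the classical bound: the gonality can still be at least $\lfloor 2(g+1)/3\rfloor$. In the other direction, under good reduction $W^1_d$ carries a zero-cycle of degree one for $d\ge 2(g+1)/3$, and this threshold is optimal in infinitely many genera.
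\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The line bundles on a curve $C$ over a discretely valued field $K$ are organised by the N\'eron model of its Jacobian. We take $K=k((\pi))$, with $k$ algebraically closed of characteristic zero, and assume that $C$ has genus $g\ge2$ and a rational point. The line bundles of degree $d$ are then the sections of the N\'eron model $\Ncal^d$ of $\Pic^dC$, and each of them meets one component of the special fibre. For semistable reduction Raynaud \cite{Ra} identified these components with divisor classes on the dual graph. Baker \cite{Ba} showed that the component bounds the number of sections of the line bundle.

The classical existence theorem says that
$$W^r_d=\{L\in \Pic^d C\mid h^0(L)\ge r+1\}$$
is non-empty when $\rho=g-(r+1)(g-d+r)$ is non-negative. In particular the gonality of $C$ over $\overline K$ is at most $\lfloor (g+3)/2\rfloor$. Since $K$ is a $C_1$ field with an algebraically closed residue field, one may hope for a similar statement over $K$ itself. Does $W^r_d$ have a rational point, at least when $\rho$ is large? Which components of the N\'eron model does its closure meet?

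These questions lie behind Baker's conjecture that every finite graph of genus $g$ has a divisor of degree $d$ and rank at least $r$ when $\rho\ge0$. Baker proved this after a subdivision of the graph, that is, after a ramified extension of $K$ \cite{Ba}. Caporaso \cite{Ca} proposed to avoid the subdivision by specialising sections of the Picard scheme. That argument has a gap (see \cite{BJ,AR}), and we refer to \cite{Ma} for recent work on the conjecture. On the algebraic side, the gonality of a pointed curve is at most $g$ over any field, and this cannot be improved if arbitrary fields are allowed \cite[App.~A]{Po}.

\medskip

We approach the questions by extracting a root of the uniformizer. In the semistable case, Chiodo \cite{Ch} describes the special fibre of the N\'eron model as the $\mmu_\ell$-fixed part of the Picard group of a twisted curve, with components labelled by characters at the nodes. For potentially good reduction a parallel description follows from Edixhoven's work \cite{Ed}, and the stabilisers lie at smooth points.

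Suppose that $C$ acquires good reduction $Y$ over $K_\ell=K(\pi^{1/\ell})$, with $\ell$ minimal. We call $\mathsf X=[Y/\mmu_\ell]$ the \emph{twisted fibre} of $C$ and write $\gamma$ for the genus of its coarse space. A component $c$ of the special fibre of $\Ncal^d$ determines a connected family of $\mmu_\ell$-linearised line bundles on $Y$. Let $\chi_j$, for $j\in\ZZ/\ell$, be the Euler characteristics of the isotypic parts of their cohomology; they are given by the explicit formula \eqref{eq:chi}. We set
\begin{equation}\label{eq:rho}
\rho_c(r)=\gamma-\min\Big\{\sum_j a_j(a_j-\chi_j)\ \Big|\ a_j\in\ZZ,\ \ a_j\ge\max(0,\chi_j),\ \ \sum_j a_j\ge r+1\Big\}.
\end{equation}
For $\ell=1$ and $g-d+r\ge0$ this is $\rho$.

\begin{thmA}
Let $C$ have a rational point and potentially good reduction, and let $c$ be a component of the special fibre of $\Ncal^d$.
\begin{enumerate}
\item If the twisted fibre is general and $\rho_c(r)<0$, then the closure of $W^r_d$ in $\Ncal^d$ does not meet $c$.
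\item If $C$ is isotrivial and $\rho_c(r)\ge0$, then some $K$-point of $W^r_d$ specialises to $c$.
\end{enumerate}
\end{thmA}

When $\mathsf X$ has exactly two twisted points, the condition $\rho_c(r)\ge 0$ reads
\begin{equation}\label{eq:level}
\rho\ \ge\ \alpha(\ell-\beta),
\end{equation}
where $0\le\alpha\le\beta<\ell$ are the residues of $r+1$ and $g-d+r$ modulo $\ell$, arranged in increasing order. For $\ell=g$ only the trivial cases remain. Thus \emph{in every genus there is a pointed curve over $K$ on which no line bundle has $h^0\ge2$ and $h^1\ge2$}. Its gonality is $g$. Example~\ref{exa:explicit} gives equations, also over $\QQ$.

One might attribute this to the additive part of the N\'eron model. However, the existence theorem fails by a linear amount even when the N\'eron model is proper.

\begin{thmB}
For every $g\ge3$ there are curves of genus $g$ over $K$ with good reduction and gonality at least $\lfloor 2(g+1)/3\rfloor$. More generally, curves with this gonality bound exist arbitrarily close to any hyperelliptic curve with a rational Weierstrass point.
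\end{thmB}

The same threshold appears in a positive result. Recall that the \emph{index} of a $K$-scheme is the greatest common divisor of the degrees of its closed points.

\begin{thmC}
If the Jacobian of $C$ has good reduction, then $W^1_d$ has index one for every $d\ge 2(g+1)/3$. For $g=3\cdot2^j-1$ with $j\ge2$, there is a curve with good reduction for which $W^1_d$ has even index when $d=2(g+1)/3-1$.
\end{thmC}

\begin{rem}
Theorem A rests on a Gieseker--Petri theorem for several line bundles at once, Theorem~\ref{thm:petri}. Its proof adapts the method of Eisenbud and Harris \cite{EH} on chains of elliptic curves, as used in \cite{We,CLT}. Special line bundles on curves with an involution were studied by Kanev \cite{Ka}.
\end{rem}

\begin{rem}
These results do not decide Baker's conjecture. Nor do they determine the largest gonality of a curve with good reduction, since Theorem C produces zero-cycles and not points. See \S\ref{sect:comparison}.
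\end{rem}

\subsection*{Structure of the paper}
Section~\ref{sect:setup} describes the components of the N\'eron model. Section~\ref{sect:petri} proves the Petri theorem, and Section~\ref{sect:BN} deduces Theorem A. Theorems B and C are proved in Sections~\ref{sect:hyper} and~\ref{sect:index}.

\section{Twisted fibres and N\'eron models}\label{sect:setup}

\subsection{Conventions}
We write $R=k[[\pi]]$, $R_n=k[[\pi^{1/n}]]$ and $K_n=k((\pi^{1/n}))$. The fields $K_n$ are the finite extensions of $K$, and $\operatorname{Gal}(K_n/K)=\mmu_n$. Unless stated otherwise, curves are smooth, projective and geometrically connected. The gonality of a curve over a field is the least degree of a non-constant map to $\PP^1$ defined over that field. On a curve with a rational point, every rational point of the Picard scheme comes from a line bundle.

\subsection{The twisted fibre}
Let $C$ have genus $g\ge2$, a rational point and potentially good reduction. Let $\ell$ be minimal such that $C_{K_\ell}$ has a smooth model $\Ccal$ over $R_\ell$. The Galois action extends to $\Ccal$, and by minimality it is faithful on the special fibre $Y$. It fixes the specialisation $P\in Y$ of the rational point.

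Let $\phi\colon Y\to X=Y/\mmu_\ell$ be the quotient, and let $\gamma$ be the genus of $X$. Put $x_1=\phi(P)$, and let $x_2,\dots,x_s$ be the other branch points. We write $e_i$ for the ramification index over $x_i$, so that $e_1=\ell$. A \emph{divisor on} $\mathsf X=[Y/\mmu_\ell]$ is a $\QQ$-divisor on $X$ with coefficient in $\frac1{e_i}\ZZ$ at $x_i$ and integral coefficients elsewhere. Pullback identifies these with the invariant divisors on $Y$.

By Kummer theory $k(Y)=k(X)(y)$ with $y^\ell=f\in k(X)$. We set
$$\Delta=\tfrac1\ell\dv f .$$
This is a divisor of degree zero on $\mathsf X$. Its coefficient $\delta_i$ at $x_i$ has exact denominator $e_i$.

Conversely, take any cyclic cover $Y\to X$ of degree $\ell$ with a totally ramified point. Then $(Y\times K_\ell)/\mmu_\ell$ is a pointed curve over $K$ with twisted fibre $[Y/\mmu_\ell]$. We call these curves \emph{isotrivial}.

\subsection{Invariant line bundles}
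We write $\{x\}=x-\lfloor x\rfloor$.

\begin{pro}\label{pro:invariant}
Every class in $(\Pic^dY)^{\mmu_\ell}$ equals $\phi^*B$ for a divisor $B$ on $\mathsf X$ which is integral at $x_1$. This divisor is unique up to principal divisors of $X$.

The components of $(\Pic^dY)^{\mmu_\ell}$ are torsors under $\Pic^0X$. They are labelled by the classes $\beta_i\in\frac1{e_i}\ZZ/\ZZ$ of the coefficients of $B$, subject to $\beta_1=0$ and $\sum_i\beta_i\equiv d/\ell \pmod \ZZ$. Moreover
$$\phi_*\Ocal_Y(\phi^*B)=\bigoplus_{j=0}^{\ell-1}M_j,\qquad M_j=\Ocal_X(\lfloor B+j\Delta\rfloor),$$
and the Euler characteristic of $M_j$ is
\begin{equation}\label{eq:chi}
\chi_j=1-\gamma+\frac d\ell-\sum_{i=1}^s\{\beta_i+j\delta_i\}.
\end{equation}
\end{pro}

\begin{proof}
An invariant class admits a linearisation, because the group is cyclic and $k$ is algebraically closed. It therefore has a rational eigensection, whose divisor is invariant.

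If $\phi^*B$ is the divisor of a function, that function is an eigenfunction $y^ju$ with $u\in k(X)$. Then $B=j\Delta+\dv u$. Since $\delta_1$ has exact denominator $\ell$, there is exactly one $j$ modulo $\ell$ for which $B+j\Delta$ is integral at $x_1$. This proves existence and uniqueness, and the description of the components follows.

Finally, $y^ju$ is a local section of $\Ocal_Y(\phi^*B)$ if and only if $\dv u+j\Delta+B\ge0$. This is equivalent to $\dv u+\lfloor B+j\Delta\rfloor\ge0$. Formula \eqref{eq:chi} is Riemann--Roch.
\end{proof}

\subsection{The components of the N\'eron model}
The rational point identifies $\Ncal^d$ with the N\'eron model of the Jacobian. The N\'eron property over $R_\ell$ gives a morphism
\begin{equation}\label{eq:basechange}
\Ncal^d\otimes R_\ell\longrightarrow\Pic^d(\Ccal/R_\ell).
\end{equation}
By \cite[\S\S4--5]{Ed}, on special fibres it induces a surjection
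$$\operatorname{sp}\colon \Ncal^d_k\longrightarrow(\Pic^dY)^{\mmu_\ell}$$
whose fibres are torsors under a connected unipotent group. Hence the components $c$ of $\Ncal^d_k$ correspond to those of Proposition~\ref{pro:invariant}. We define $\rho_c(r)$ by \eqref{eq:rho} and \eqref{eq:chi}.

\section{A Petri theorem for twisted curves}\label{sect:petri}

\subsection{The statement}
Let $(X;x_1,\dots,x_s)$ be a pointed curve of genus $\gamma$, with $s\ge1$.

\begin{defn}\label{defn:petri}
An \emph{$\ell$-system} is a family of line bundles $(M_j)$ on $X$ for which there are integers $0\le c_{ji}<\ell$ with the following two properties.
\begin{enumerate}
\item The class of $M_j^{\otimes\ell}(\sum_ic_{ji}x_i)$ does not depend on $j$.
\item The integers $c_{j1}$ are pairwise distinct.
\end{enumerate}
The pointed curve is \emph{$\ell$-Petri} if, for every $\ell$-system, multiplication
\begin{equation}\label{eq:petri}
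\bigoplus_jH^0(M_j)\otimes H^0(\omega_X\otimes M_j^{-1})\longrightarrow H^0(\omega_X)
\end{equation}
is injective.
\end{defn}

The bundles $M_j$ of Proposition~\ref{pro:invariant} form an $\ell$-system, with $c_{ji}=\ell\{\beta_i+j\delta_i\}$. Indeed, the class in (1) is that of $\ell B+j\dv f$. Property (2) holds because $\delta_1$ has exact denominator $\ell$; this is where the rational point of $C$ is used. Every pointed curve of genus zero is $\ell$-Petri, since the source of \eqref{eq:petri} vanishes.

\begin{thm}\label{thm:petri}
For $\gamma\ge1$, the $\ell$-Petri curves form a dense open substack of $\Mcal_{\gamma,s}$.
\end{thm}

In Theorem A, a twisted fibre is \emph{general} if $(X;x_1,\dots,x_s)$ is $\ell$-Petri.

We first check openness. The indices $j$ whose summand in \eqref{eq:petri} vanishes can be discarded, so we may assume $0\le\deg M_j\le2\gamma-2$. Consider an $\ell$-system together with subspaces $V_j\subseteq H^0(M_j)$ and $W_j\subseteq H^0(\omega_X\otimes M_j^{-1})$. Such data have finitely many numerical types, and those of each type form a proper space over $\Mcal_{\gamma,s}$. On that space, non-injectivity of $\bigoplus V_j\otimes W_j\to H^0(\omega_X)$ is a closed condition. So the complement of the $\ell$-Petri locus is closed.

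It remains to find one $\ell$-Petri curve over an algebraically closed extension of $k$.

\subsection{The degeneration}
Take elliptic curves $E_1,\dots,E_\gamma$ with points $p_i,q_i\in E_i$ such that $p_i-q_i$ is not torsion. Glue $q_i$ to $p_{i+1}$, and smooth the resulting chain over $k[[t]]$. Choose a section $x_1$ through $p_1$ and distinct sections $x_2,\dots,x_s$ through $q_\gamma$. We claim that the geometric generic fibre is $\ell$-Petri.

Suppose that some $\ell$-system $(M_j)$ has an element $\xi\neq0$ in the kernel of \eqref{eq:petri}. After a finite base change, the system and $\xi$ are defined over the fraction field; we still call the uniformizer $t$. Let $\Xcal$ be the minimal resolution of the total space. Its special fibre is a chain made of the $E_i$ and of rational curves between them. Each component $Z$ has an entry point $p$ and an exit point $q$, which for $Z=E_i$ are $p_i$ and $q_i$.

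\subsubsection{Aspects}
A line bundle $M$ on the generic fibre has an extension $M^Z$ of degree zero on every component other than $Z$. Its restriction to $Z$, the \emph{aspect} of $M$, is unique up to isomorphism and compatible with tensor products. If an arbitrary extension $\Mcal$ has total degree $d^-$ before $Z$ and $d^+$ after $Z$, the aspect is $\Mcal|_Z(d^-p+d^+q)$. On $E_i$, the aspects of $\Ocal(x_1)$, of $\Ocal(x_n)$ for $n\ge2$, and of the canonical bundle $\omega$ are therefore
\begin{equation}\label{eq:aspects}
\Ocal(p),\qquad\Ocal(q),\qquad\Ocal\big((2i-2)p+(2\gamma-2i)q\big).
\end{equation}

Let $Z'$ be the component following $Z$, and let $D$ be the sum of all components after $Z$. We may take
\begin{equation}\label{eq:twist}
M^{Z'}=M^Z(-(\deg M)D).
\end{equation}
Put $N_j=\omega\otimes M_j^{-1}$. Choose extensions with $M_j^Z\otimes N_j^Z=\omega^Z$ for the first component, and define the others by \eqref{eq:twist}. The same identity then holds for every $Z$. We obtain lattices
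$$\Lambda^Z=\bigoplus_jV_j^Z\otimes W_j^Z,\qquad V_j^Z=H^0(\Xcal,M_j^Z),\quad W_j^Z=H^0(\Xcal,N_j^Z)$$
in the source of \eqref{eq:petri}.

A section on the special fibre which vanishes on $Z$ vanishes everywhere, since the other degrees are zero. So the reductions $\overline V{}_j^Z$ and $\overline W{}_j^Z$ modulo $t$ are spaces of sections of the aspects on $Z$. Multiply $\xi$ by the power of $t$ that makes it primitive in $\Lambda^Z$, and let $\xi^Z\ne0$ be its reduction. Multiplication of sections on $Z$ sends $\xi^Z$ to zero.

\subsubsection{Orders}
For $z\in\{p,q\}$, the order of vanishing at $z$ filters $\overline V{}_j^Z$ and $\overline W{}_j^Z$, and hence $\Lambda^Z/t\Lambda^Z$. Let $\ord_z\xi^Z$ be the order of $\xi^Z$ for this filtration.

Two filtrations of a vector space have a common adapted basis. Choose such bases for the filtrations at $p$ and $q$, and expand $\xi^Z$ in the tensors $\sigma\otimes\tau$ of basis vectors. A \emph{term} is a tensor occurring with non-zero coefficient. Then $\ord_z\xi^Z$ is the minimum of $\ord_z(\sigma\tau)$ over the terms. As $\sigma\tau$ is a non-zero section of a line bundle of degree $2\gamma-2$, we have
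\begin{equation}\label{eq:trivial}
\ord_p\xi^Z+\ord_q\xi^Z\le2\gamma-2.
\end{equation}

\subsection{Moving along the chain}

\begin{lem}\label{lem:node}
If consecutive components $Z$ and $Z'$ meet at $q$, then $\ord_q\xi^Z+\ord_q\xi^{Z'}\ge2\gamma-2$.
\end{lem}

\begin{proof}
Let $d_j=\deg M_j$. By \eqref{eq:twist} we have $t^{d_j}V_j^Z\subseteq V_j^{Z'}\subseteq V_j^Z$. Hence there is a basis $\{\sigma\}$ of $V_j^Z$ such that $\{t^{a(\sigma)}\sigma\}$ is a basis of $V_j^{Z'}$, with $0\le a(\sigma)\le d_j$.

Near $q$ write $t=uv$, with $Z=\{u=0\}$ and $Z'=\{v=0\}$. In a local generator of $M_j^Z$, the section $\sigma$ is a function $\varphi$ satisfying $t^{a(\sigma)}\varphi=v^{d_j}\psi$ with $\psi$ regular. So $v^{d_j-a(\sigma)}$ divides $\varphi$, and $u^{a(\sigma)}$ divides $\psi$. This gives
$$\ord_q(\sigma|_Z)\ge d_j-a(\sigma),\qquad\ord_q(t^{a(\sigma)}\sigma|_{Z'})\ge a(\sigma).$$
Choose bases $\{\tau\}$ of the $W_j^Z$ in the same way.

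Scale $\xi=\sum f_{\sigma\tau}\,\sigma\otimes\tau$ so that it is primitive in $\Lambda^Z$. Let $\kappa$ be the maximum of $a(\sigma)+a(\tau)-\ord_tf_{\sigma\tau}$. Then $t^\kappa\xi$ is primitive in $\Lambda^{Z'}$. The tensors surviving in $\xi^Z$ have $a(\sigma)+a(\tau)\le\kappa$, so $\ord_q\xi^Z\ge2\gamma-2-\kappa$. Those surviving in $\xi^{Z'}$ have $a(\sigma)+a(\tau)\ge\kappa$, so $\ord_q\xi^{Z'}\ge\kappa$.
\end{proof}

\begin{lem}\label{lem:elliptic}
Let $Z=E_i$. If $\ord_p\xi^Z\ge2i-2$, then $\ord_q\xi^Z\le2\gamma-2i-2$.
\end{lem}

\begin{proof}
Suppose not. For every term, $\sigma\tau$ then vanishes to order at least $2i-2$ at $p$ and at least $2\gamma-2i-1$ at $q$. By \eqref{eq:aspects} and $h^0(E_i,\Ocal(q))=1$, its divisor is $(2i-2)p+(2\gamma-2i)q$. So the divisors of $\sigma$ and $\tau$ are supported on $\{p,q\}$.

Let $\sigma\otimes\tau$ and $\sigma'\otimes\tau'$ be terms, with indices $j$ and $j'$. Taking aspects in Definition~\ref{defn:petri}(1) gives a linear equivalence between two divisors supported on $\{p,q\}$. Since $p-q$ is not torsion, the two divisors are equal. Comparing their coefficients at $p$, we get
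$$\ell\ord_p\sigma+c_{j1}=\ell\ord_p\sigma'+c_{j'1}.$$
Thus $j=j'$. For the same reason $\dv\sigma=\dv\sigma'$ and $\dv\tau=\dv\tau'$. So $\xi^Z$ has a single term, and multiplication cannot send it to zero.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:petri}]
We show by induction that $\ord_{p_i}\xi^{E_i}\ge2i-2$. This is clear for $i=1$. Suppose it holds for some $i<\gamma$. By Lemmas~\ref{lem:elliptic} and~\ref{lem:node}, the order at the entry point of the next component is at least $2i$. By \eqref{eq:trivial} and Lemma~\ref{lem:node}, the order at the entry point does not decrease across a rational component. This proves the claim for $i+1$.

For $i=\gamma$, Lemma~\ref{lem:elliptic} now gives a negative order at $q_\gamma$, which is absurd.
\end{proof}

\section{The Brill--Noether number of a component}\label{sect:BN}

\subsection{Existence and non-existence}
We return to the setting of Section~\ref{sect:setup}. For a component $c$ of $\Ncal^d_k$, put
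$$W^r_c=\{L\in\operatorname{sp}(c)\mid h^0(Y,L)\ge r+1\}.$$

\begin{thm}\label{thm:dimension}
If $\rho_c(r)\ge0$, then $W^r_c$ is non-empty, of dimension at least $\rho_c(r)$. If the twisted fibre is general, then $W^r_c$ is empty when $\rho_c(r)<0$ and has dimension exactly $\rho_c(r)$ otherwise.
\end{thm}

\begin{proof}
By Proposition~\ref{pro:invariant}, $h^0(Y,L)=\sum_jh^0(X,M_j)$. Each map $L\mapsto M_j$ is an isomorphism of $\Pic^0X$-torsors from $\operatorname{sp}(c)$ to a component of $\Pic X$. Hence $W^r_c$ is the union of the loci
$$W_{\mathbf a}=\bigcap_j\{L\mid h^0(M_j)\ge a_j\},$$
where $\mathbf a=(a_j)$ runs over the tuples in \eqref{eq:rho}. Put $b_j=a_j-\chi_j\ge0$.

The $j$th locus supports a determinantal cycle class of codimension $a_jb_j$ \cite[Thm.~14.4]{Fu}. Numerically this class is a positive multiple of $\theta^{a_jb_j}$ \cite[Ch.~VII, \S4]{ACGH}. If $\sum a_jb_j\le\gamma$, the refined product of these classes is a numerically non-zero class of dimension $\gamma-\sum a_jb_j$, supported on $W_{\mathbf a}$. This proves the first assertion.

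Now let $L\in W^r_c$ and take $a_j=h^0(M_j)$. The tangent space at $L$ to the $j$th determinantal scheme is the annihilator of the image of the $j$th summand of \eqref{eq:petri} \cite[Ch.~IV, Prop.~4.2]{ACGH}. If the twisted fibre is general, $W_{\mathbf a}$ therefore has a tangent space of dimension $\gamma-\sum a_jb_j\le\rho_c(r)$ at $L$. In particular $\rho_c(r)\ge0$. The locus $W^r_c$ is a finite union of strata on which all the $h^0(M_j)$ are constant, so its dimension is at most $\rho_c(r)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The locus $h^0\ge r+1$ is closed in $\Pic^d(\Ccal/R_\ell)$, and closure commutes with flat base change. By \eqref{eq:basechange}, any point of $c$ in the closure of $W^r_d$ therefore maps to $W^r_c$. So (1) follows from Theorem~\ref{thm:dimension}.

For (2), take $\phi^*B\in W^r_c$. The divisor $\phi^*B\times K_\ell$ on $Y\times K_\ell$ is Galois invariant. It descends to a divisor on $C$ with at least $r+1$ sections, whose class specialises to $c$.
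\end{proof}

\subsection{Two twisted points}

\begin{cor}\label{cor:two}
Suppose that $\phi$ has exactly two branch points, so that $g=\ell\gamma$. Let $g-d+r\ge0$. If the twisted fibre is general and the closure of $W^r_d$ meets the special fibre of $\Ncal^d$, then \eqref{eq:level} holds. If $C$ is isotrivial and \eqref{eq:level} holds, then $W^r_d(K)\ne\varnothing$.
\end{cor}

\begin{proof}
We have $\delta_1+\delta_2\in\ZZ$, so $e_2=\ell$ and there is one component $c$ in each degree. The sum $\{j\delta_1\}+\{\beta_2+j\delta_2\}$ equals $\{\beta_2\}$ or $\{\beta_2\}+1$. Hence any two of the $\chi_j$ differ by at most one. Their sum is $a-b$, where $a=r+1$ and $b=g-d+r$.

Write $a=\ell a'+a''$ and $b=\ell b'+b''$ with $0\le a'',b''<\ell$. For $0\le j<\ell$, let $a_j=a'+1$ if $j<a''$ and $a_j=a'$ otherwise. Define $b_j$ in the same way from $b',b''$. Any two of the integers $a_j-b_j$ differ by at most one, and their sum is $a-b$. So after renumbering $a_j-b_j=\chi_j$.

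This tuple attains the minimum in \eqref{eq:rho}. Indeed, $|a_j+b_j-(a'+b'+1)|\le1$, so for all integers $u_j$
$$(a_j+u_j)(b_j+u_j)\ge a_jb_j+(a'+b'+1)u_j ,$$
and competing tuples have $\sum u_j\ge0$. Finally,
$$\ell\sum_ja_jb_j=ab-a''b''+\ell\min(a'',b'')=ab+\alpha(\ell-\beta).$$
Hence $\ell\rho_c(r)=\rho-\alpha(\ell-\beta)$, and Theorem A applies.
\end{proof}

For $\ell=g$ and $2\le a,b<g$ we get $\rho_c(r)=1-\min(a,b)<0$. This extreme case can be checked directly, and the check also works in mixed characteristic.

\begin{exa}\label{exa:explicit}
Let $E$ be an elliptic curve over $\QQ$ with a rational point $T$ of infinite order. Let $f\in\QQ(E)$ have divisor $(gT)+(g-1)(0)-g(T)$. The curve $Y\colon y^g=f$ has genus $g$. It is totally ramified over $E$ at two points $P$ and $Q$, lying over $gT$ and $0$, and unramified elsewhere. Consider
$$y^g=\pi f\quad\text{over }K,\qquad\qquad y^g=pf\quad\text{over }\QQ .$$
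Here $p\nmid g$ is a prime at which the cover has good reduction and modulo which $T$ has order greater than $g^2$. This excludes finitely many primes. Both curves have a rational point over $gT$. We claim that both have gonality $g$, the second even over the maximal unramified extension of $\QQ_p$.

Each curve becomes isomorphic to $Y$ after adjoining a $g$th root of the uniformizer, and inertia acts on the special fibre through $\mmu_g$. A pencil of degree less than $g$ would specialise to an invariant line bundle with two independent eigensections. Free orbits have $g$ points, so the divisors of these sections are supported on $\{P,Q\}$. Then $nP\sim nQ$ for some $0<n<g$. Pushing forward to $E$ gives $ngT=0$ on the special fibre, a contradiction. On the other hand $\omega(-(g-2)P)$ has degree $g$ and two sections.

By Serre duality, no line bundle on these curves has both $h^0\ge2$ and $h^1\ge2$.
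\end{exa}

\section{Curves near the hyperelliptic locus}\label{sect:hyper}

A normal direction to the hyperelliptic locus is a linear form on the polynomials of degree at most $g-3$. This is the description underlying the theory of canonical ribbons \cite{Fo,BE}. We choose a form supported on a ramified closed point. The nearby curves have the same reduction as the hyperelliptic one, but their pencils detect the ramification.

\subsection{The deformation}
Let $H$ be a hyperelliptic curve of genus $g\ge3$ over $K$ with a rational Weierstrass point. Place that point at $x=0$. After rescaling $x$ and $y$, we can write
$$H\colon y^2=x\,U(x),\qquad U\in1+xR[x].$$
Let $\iota$ be the hyperelliptic involution. The anti-invariant quadratic differentials are the $F(x)\,dx^2/y$ with $\deg F\le g-3$.

Fix $m\ge1$ and put $G=x^m-\pi$. Define $e\in H^1(H,T_H)=H^0(H,\omega^2)^\vee$ to vanish on invariant quadratic differentials and to satisfy
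\begin{equation}\label{eq:e}
e(F\,dx^2/y)=\text{the coefficient of $x^{m-1}$ in the remainder of $F$ modulo $G$.}
\end{equation}

The Hilbert scheme of tricanonical curves is smooth, with surjective Kodaira--Spencer map. So there are a smooth affine $K$-curve $S$, a point $0\in S(K)$ with local parameter $\epsilon$, and a family $\Ccal\to S$ with fibre $H$ and Kodaira--Spencer class $e$ at $0$. Replacing $S$ by an \'etale neighbourhood of $0$, we may assume that the family has a section.

\begin{thm}\label{thm:near}
Let $d\le\min(2m-1,\,g-m)$. For every $\sigma\in S(K)\setminus\{0\}$ close enough to $0$, the curve $\Ccal_\sigma$ has no $g^1_d$ defined over an extension of $K$ of degree prime to $2m$.
\end{thm}

Let $\Gcal\to S$ be the proper scheme of pencils of degree $d$ on the fibres \cite[Ch.~XXI]{ACG}. Let $\Gcal'$ be the closure of its restriction to $S\setminus\{0\}$. We first find equations for the fibre $\Gcal'_0$.

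\subsection{Limits of pencils}
Let $B$ be a local Artinian $K$-algebra. Let $L$ be a line bundle of degree $d\le g$ on $H_B$, with sections $v_1,v_2$. The norm gives an $\iota$-equivariant isomorphism $L\otimes\iota^*L\cong x^*\Ocal(d)$. The anti-invariant part of $x_*x^*\Ocal(d)$ is $\Ocal(d-g-1)$, which has no sections. Therefore
\begin{equation}\label{eq:relation}
v_1\cdot\iota^*v_2-v_2\cdot\iota^*v_1=0 .
\end{equation}

Over a field, \eqref{eq:relation} says that $v_1/v_2$ is a function of $x$. So a pencil has the form $v_i=s_Df_i(x)$. Here $D$ is the base divisor, $s_D$ is its equation, and $f_1/f_2$ is a map $\PP^1\to\PP^1$ of some degree $j\ge1$, with $d=2j+\deg D$. To the pencil we attach the non-zero polynomial
\begin{equation}\label{eq:F}
F=\Nm(s_D)\cdot(f_1'f_2-f_1f_2').
\end{equation}
It has degree at most $d-2$ and is defined up to a scalar.

\begin{pro}\label{pro:limit}
Let $d\le g-1$. If a pencil on $H$ belongs to $\Gcal'_0$, then $e(\eta F\,dx^2/y)=0$ for every polynomial $\eta$ of degree at most $g-1-d$.
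\end{pro}

\begin{proof}
Choose a curve in $\Gcal'$ through the given point and not contained in $\Gcal'_0$. Normalising and completing it, we obtain a $K$-morphism $\Spec A\to\Gcal$ with $A=K''[[u]]$, for some field $K''\supseteq K$. The closed point maps to the given pencil, and $\epsilon$ has finite order $\nu\ge1$ in $u$.

Put $B=A/(\epsilon)$. The pencil over $A$ restricts to a pencil $(L,v_1,v_2)$ on the constant curve $H_B$. Consider the $K$-algebra homomorphism
$$A\longrightarrow B[\delta]/(\delta^2),\qquad a\longmapsto a+\delta\,\partial_ua .$$
It sends $\epsilon$ to $\delta\,\partial_u\epsilon$. It therefore defines a first-order deformation of $(H_B,L,v_1,v_2)$ over $B$, in which the curve has Kodaira--Spencer class $(\partial_u\epsilon)\,e$.

We now use the obstruction calculus of Arbarello and Cornalba \cite[Ch.~XXI]{ACG} over the ring $B$. Let $\Sigma$ be the sheaf of $B$-linear differential operators of order at most one on $L$. The deformation of $(H_B,L)$ is a class $\vartheta\in H^1(\Sigma)$ with symbol $(\partial_u\epsilon)\,e$. Since $v_i$ extends, $\vartheta(v_i)=0$ in $H^1(L)$.

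We have $\omega\otimes L^{-1}\cong\iota^*L\otimes x^*\Ocal(g-1-d)$. This bundle has the sections
$$w_1=\eta\,\iota^*v_2,\qquad w_2=-\eta\,\iota^*v_1,$$
and $\sum w_iv_i=0$ by \eqref{eq:relation}. Hence the map $\Sigma\to\omega$, $\partial\mapsto\sum w_i\,\partial v_i$, kills the operators of order zero. It is the contraction of the symbol with the quadratic differential $Q=\sum w_i\,dv_i$. Applying this map to $\vartheta$ gives
$$(\partial_u\epsilon)\,e(Q)=0\qquad\text{in }B=K''[u]/(u^\nu).$$
In characteristic zero $\partial_u\epsilon$ has order exactly $\nu-1$. So $e(Q)\equiv0$ modulo $u$. Finally, substituting $v_i=s_Df_i$ shows that $Q$ modulo $u$ is $\eta F\,dx^2/y$, up to a non-zero scalar.
\end{proof}

\subsection{Absence of rational limits}
Let $n$ be prime to $2m$. Then $G$ is irreducible over $K_n$, and a root $\xi$ of $G$ generates $K_{nm}$. The normalised valuation $v$ of $K_{nm}$ satisfies $v(\xi)=n$ and $v(K_n^\times)=m\ZZ$. The following lemma is a valuative counterpart of the study of cyclically symmetric Wronskians in \cite{Pu}.

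\begin{lem}\label{lem:wronski}
Let $f_1,f_2\in K_n[x]$ be linearly independent of degree less than $m$. Then $f_1'f_2-f_1f_2'$ does not vanish at $\xi$.
\end{lem}

\begin{proof}
Let $f\ne0$ have degree less than $m$. The non-zero monomials in $f(\xi)$ have distinct valuations modulo $m$. Let $i(f)$ be the exponent of the one with least valuation. Then $f(\xi)\ne0$, and $\xi f'(\xi)/f(\xi)$ reduces to $i(f)$ in $k$.

Suppose that the Wronskian vanishes at $\xi$. Then $f'(\xi)/f(\xi)$ is the same for all non-zero $f$ in the span of $f_1$ and $f_2$. So $i(f)$ takes a single value $i$ on that span. But some non-zero element of the span has no term in $x^i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Suppose that $\Gcal'_0$ has a $K_n$-point, with $n$ prime to $2m$, and let $F\in K_n[x]$ be as in \eqref{eq:F}. Since $g-1-d\ge m-1$, the polynomials $\eta$ of Proposition~\ref{pro:limit} represent every element of the field $K_n[x]/(G)$. Formula \eqref{eq:e} is a non-zero linear form on this field, so $G$ divides $F$. Being irreducible, $G$ divides one of the two factors in \eqref{eq:F}.

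If $G$ divides the Wronskian, then $j\ge m$ by Lemma~\ref{lem:wronski}. If $G$ divides $\Nm(s_D)$, then $D$ contains a closed point of $H_{K_n}$ lying over $G=0$. The element $\xi\,U(\xi)$ has odd valuation $n$, so it is not a square in $K_{nm}$, and that closed point has degree $2m$. In both cases $d=2j+\deg D\ge2m$, contrary to the hypothesis.

Let $K'$ be the union of the fields $K_n$ with $n$ prime to $2m$. We have shown that $\Gcal'_0(K')=\varnothing$. We now use Moret-Bailly's closed image theorem \cite{MB}: over a Henselian valued field of characteristic zero, a proper morphism of schemes of finite type has closed image on rational points. Thus the image of $\Gcal'(K')$ in $S(K')$ misses a neighbourhood of $0$. Since $\Gcal'$ and $\Gcal$ agree over $S\setminus\{0\}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $m=\lceil g/3\rceil$. Then $\min(2m,\,g-m+1)=\lfloor2(g+1)/3\rfloor$. Since $S$ is smooth, $0$ is not isolated in $S(K)$. So Theorem~\ref{thm:near} gives the gonality bound for curves arbitrarily close to $H$.

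Suppose that $H$ has a stable model over $R$. Choose the tricanonical embedding of $H$ so that it extends to this model. For $\sigma$ close to $0$, the $R$-points of the Hilbert scheme defined by $H$ and $\Ccal_\sigma$ agree modulo $\pi$. Hence $\Ccal_\sigma$ has a stable model over $R$ with the same special fibre. Taking $H\colon y^2=x(1+x^{2g})$ gives good reduction.
\end{proof}

\section{Zero-cycles}\label{sect:index}

\subsection{Proper N\'eron models}
For a partition $\lambda$, let $f^\lambda$ be the number of standard Young tableaux of shape $\lambda$. If the Jacobian $J$ of $C$ has good reduction, then $C$ is semistable, and so it has a rational point $P$. We use $P$ to identify $\Pic^dC$ with $J$.

\begin{thm}\label{thm:index}
Suppose that $J$ has good reduction and that $g-d+r\ge1$. Then the index of $W^r_d$ divides $f^\lambda$ for every partition $\lambda$ with $\lambda_{r+1}\ge g-d+r$ and $|\lambda|\le g$.
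\end{thm}

\begin{proof}
Put $n=|\lambda|$, and put $n_i=g-d+i-1-\lambda_i$ for each non-zero part $\lambda_i$. Consider
$$W^\lambda=\{L\in\Pic^dC\mid h^0(L(n_iP))\ge i\ \text{ for all }i\}.$$
It is contained in $W^r_d$, because $n_{r+1}\le0$.

Choose an effective divisor $D$ of large degree, defined over $K$ and disjoint from $P$. The spaces $H^0(L(n_iP+D))$ form a flag of vector bundles $A_i$ on $J$. These map to the bundle $A'$ with fibres $H^0(L(D)|_D)$, and $W^\lambda$ is the locus where $A_i\to A'$ has a kernel of dimension at least $i$ for all $i$. In cohomology $c(A'-A_i)=e^\theta$ \cite[Ch.~VII, \S4]{ACGH}. By the Kempf--Laksov formula \cite[Thm.~14.3]{Fu}, there is a cycle $z$ over $K$, supported on $W^\lambda$, with cohomology class
\begin{equation}\label{eq:class}
\det\Big(\frac{1}{(\lambda_i+j-i)!}\Big)\,\theta^n=f^\lambda\,\frac{\theta^n}{n!}.
\end{equation}

Let $I$ be the index of $W^r_d$. We show that the specialisation of $z$ to the special fibre of the abelian scheme $\Ncal^d$ is divisible by $I$. This is the usual relation between index and multiplicities; compare \cite{GLL}.

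Let $Z\subseteq W^r_d$ be an integral closed subscheme, and let $\widetilde Z$ be the normalisation of its closure in $\Ncal^d$. Consider a component of $\widetilde Z_k$, of multiplicity $\mu$. At a general closed point of that component, $\widetilde Z$ has regular parameters $z_0,z_1,\dots$ such that $\pi$ is a unit times $z_0^\mu$. The equations $z_1=z_2=\dots=0$ define a branch which is finite of degree $\mu$ over $R$. So $Z$ has a point over an extension of degree $\mu$, and $I$ divides $\mu$. The specialisation of $[Z]$ is the pushforward of $[\widetilde Z_k]$, hence is divisible by $I$.

Cycle classes commute with specialisation. So \eqref{eq:class} is divisible by $I$ in $H^{2n}(J_{\overline K},\ZZ_p(n))$ for every prime $p$. In a symplectic basis, $\theta^n/n!$ is a non-empty sum of distinct basis monomials, so it is primitive. Therefore $I$ divides $f^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem C]
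Put $b=g-d+1$. If $b\le0$, then $\Ocal(dP)\in W^1_d$. Otherwise the hypothesis reads $3b-1\le g$. For $t\ge0$ we have $f^{(b+t,b)}=\varphi(t)$, where
$$\varphi(t)=\binom{2b+t}{b}-\binom{2b+t}{b-1}.$$
This is a polynomial in $t$ with leading term $t^b/b!$, and $\varphi(-1)=0$. Its $b$th finite difference at $-1$ gives
$$1=\sum_{t=0}^{b-1}(-1)^{b-1-t}\binom b{t+1}f^{(b+t,b)} .$$
All these partitions have size at most $3b-1\le g$. By Theorem~\ref{thm:index}, the index of $W^1_d$ is one.

For the second assertion, apply Theorem~\ref{thm:near} with $m=2^j$, $g=3m-1$, $d=2m-1$ and $H\colon y^2=x(1+x^{2g})$. The resulting curves have good reduction, and their $W^1_d$ has no closed point of odd degree.
\end{proof}

\begin{rem}
Some hypothesis on the reduction is needed in Theorem C. The argument of Example~\ref{exa:explicit} applies over every $K_n$ with $n$ prime to $g$. For $g\ge5$ prime, the index of $W^1_{g-1}$ on that curve is therefore divisible by $g$.
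\end{rem}

\subsection{Comparison with the theory for graphs}\label{sect:comparison}
The setting of \cite{Ba,Ca} is that of semistable models, and Theorem B applies there too.

\begin{exa}
The curve $y^2=\prod_{i=0}^g\big((x-i)^2-\pi^2\big)$ has rational Weierstrass points. Its stable reduction consists of two lines meeting in $g+1$ points. By the proof of Theorem B, there are curves with this totally degenerate reduction and gonality at least $\lfloor2(g+1)/3\rfloor$.
\end{exa}

So Baker's conjecture cannot be proved by finding rational linear series on an arbitrary smoothing, even if the degree is allowed to exceed the Brill--Noether bound by $o(g)$. The example is not a counterexample to the conjecture, because its dual graph carries a $g^1_2$. It remains possible that every graph has \emph{some} smoothing with all the expected rational series. We also do not know whether, under good reduction, the zero-cycle of Theorem C can always be replaced by a rational point.

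\end{document}
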